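# A short proof of Krupski's theorem on Porada games in hyperspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krupski proved that, for a subspace $X$ of a compact Hausdorff space $Z$, three Porada-type games on $X$ and its hyperspace all detect the Menger property of $Z\setminus X$. We give a short, self-contained proof. It uses neither Telgársky's equivalence of games nor Hurewicz's theorem on the Menger game. We also give short proofs of the applications to hyperspaces, measures and filters, and we remove metrizability from the application to measures.

## 1. The theorem

Throughout, $Z$ is a compact Hausdorff space and $X\subseteq Z$. Open sets, closures and neighbourhoods are taken in $Z$. Neighbourhoods need not be open.

A space is *Menger* if from any sequence of its open covers one can select finite subfamilies, one from each cover, that together cover the space.

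Let $K(X)$ be the space of nonempty compact subsets of $X$. It is a subspace of $K(Z)$, whose Vietoris topology has the basic open sets
$$\langle G_1,\dots,G_r\rangle=\{K: K\subseteq G_1\cup\dots\cup G_r\text{ and }K\text{ meets every }G_i\},\qquad G_i\text{ open}.$$
The only fact about hyperspaces quoted in the main proof is that $K(Z)$ is compact Hausdorff [13].

The *$k$-Porada game* $kP(Z,X)$ has rounds $n=0,1,\dots$. Put $V_{-1}=Z$. In round $n$, player I chooses a nonempty compact set $K_n\subseteq X$ and an open set $U_n$ with $K_n\subseteq U_n\subseteq V_{n-1}$. Player II replies with an open set $V_n$ such that $K_n\subseteq V_n\subseteq U_n$. Player II wins if the set $\bigcap_nU_n=\bigcap_nV_n$ is nonempty and contained in $X$. Otherwise I wins. The *Porada game* $P(Z,X)$ is the same game with points of $X$ in place of compact sets.

**Theorem** (Krupski [10, Theorem 3.4]). *For every subspace $X$ of a compact Hausdorff space $Z$, the following are equivalent.*

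- (a) *Player I has a winning strategy in $kP(Z,X)$.*
- (b) *Player I has a winning strategy in $P(K(Z),K(X))$.*
- (c) *Player I has a winning strategy in $kP(K(Z),K(X))$.*
- (d) *$Z\setminus X$ is not Menger.*
- (e) *$K(Z)\setminus K(X)$ is not Menger.*

If $X=\emptyset$, then I has no first move, hence no strategy, and all five conditions fail. So we assume $X\neq\emptyset$.

### The known proof

The only proof I know of is the one in [10]. It has three layers.

1. Two translations of strategies, between the space and its hyperspace, give (a)⇒(b) and (c)⇒(a).
2. Telgársky's theorem [15, Theorem 2] shows that $kP(Z,X)$ is equivalent to the Menger game on $Z\setminus X$.
3. Hurewicz's theorem [8] shows that a space is Menger exactly when I has no winning strategy in the Menger game.

Later work, such as [11, Remark 2.7], also obtains (a)⇔(d) from layers 2 and 3. The simplest proof of layer 3 that I know is due to Szewczak and Tsaban [14]; see [12] for a recent generalization. It normalizes the strategy in several steps and then shows that each level of the resulting tree is a "tail cover".

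### What is new

The proof below replaces all three layers. The Menger game does not occur in it, and no given strategy is simulated in another game. It rests on three observations.

- If $Z\setminus X$ is not Menger, then one explicit rule, $K_n=C_n\cap F_n$, wins both the game in (a) and the game in (b).
- If $Z\setminus X$ is Menger, then II can restrict his replies so that all possible moves of a given strategy up to round $n$ lie in one compact subset of $X$. The strategy itself is not modified.
- The implication (e)⇒(d) needs no game. This makes the translation (c)⇒(a) unnecessary.

Several ideas are borrowed. Passing between open covers of $Z\setminus X$ and compact subsets of $X$ is the idea behind Telgársky's theorem. Lemma 1 is a routine instance of it, related to the characterization of Aurichi and Bella [1]. The first step of Lemma 3 is the argument of Henriksen and Isbell [7] for Lindelöf remainders. Treating a strategy one level at a time follows [14], and our compactness claim takes the place of the tail-cover lemma there.

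## 2. The proof

Consider the following property of the pair $(Z,X)$.

> $(\star)$ For every sequence of compact sets $C_n\subseteq X$ there are neighbourhoods $N_n$ of $C_n$ such that $\bigcap_nN_n\subseteq X$.

**Lemma 1.** *The space $Y=Z\setminus X$ is Menger if and only if $(\star)$ holds.*

*Proof.* Let $Y$ be Menger and let $C_n\subseteq X$ be compact. For each $n$, the open sets whose closures miss $C_n$ cover $Y$. Select finite subfamilies $\mathcal G_n$ that together cover $Y$, and put $N_n=Z\setminus\bigcup\mathcal G_n$.

Conversely, let $\mathcal U_n$ be covers of $Y$ by open subsets of $Z$. Apply $(\star)$ to $C_n=Z\setminus\bigcup\mathcal U_n$. A finite subfamily of $\mathcal U_n$ covers the compact set $Z\setminus\operatorname{int}N_n$, and these subfamilies together cover $Y$. ∎

**Lemma 2.** *If $(\star)$ fails, then I has winning strategies in $kP(Z,X)$ and in $P(K(Z),K(X))$.*

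*Proof.* Let $(C_n)$ witness the failure. Then $C_0\ne\emptyset$, since otherwise we could take $N_0=\emptyset$. Passing to finite unions, we may assume $C_0\subseteq C_1\subseteq\cdots$.

Player I keeps track of closed sets $F_n$, starting with $F_0=Z$. In round $n$ she plays
$$K_n=C_n\cap F_n$$
together with the largest open set allowed. Let $V_n\supseteq K_n$ be the reply. The set $C_n$ misses the closed set $F_n\setminus V_n$, so some closed neighbourhood $N_n$ of $C_n$ misses it too. She puts $F_{n+1}=F_n\cap N_n$. Then
$$K_n\subseteq K_{n+1}\subseteq F_{n+1}\subseteq V_n,\tag{1}$$
so her next move is legal. By (1), the compact set $F=\bigcap_nF_n=\bigcap_nN_n$ satisfies
$$K_n\subseteq F\subseteq V_n\quad\text{for all }n.\tag{2}$$
By the choice of $(C_n)$ we have $F\not\subseteq X$. So she wins $kP(Z,X)$.

In $P(K(Z),K(X))$ she uses the same rule, regarding $K_n$ as a point of $K(X)$. Given a reply $\mathcal V_n$, she chooses a basic set with $K_n\in\langle G_1,\dots,G_r\rangle\subseteq\mathcal V_n$ and takes $V_n=G_1\cup\dots\cup G_r$. Every compact set between $K_n$ and $V_n$ belongs to $\mathcal V_n$. Hence (1) shows that her next move is legal, and (2) gives $F\in\bigcap_n\mathcal V_n$. Since $F\notin K(X)$, she wins. ∎

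**Lemma 3.** *If $(\star)$ holds, then I has no winning strategy in $kP(Z,X)$.*

*Proof.* Let $(K,U)$ be any possible move of I. Apply $(\star)$ to the constant sequence $K,K,\dots$ and shrink the resulting neighbourhoods, using normality. This gives open sets $W_j\supseteq K$ with
$$\overline{W_0}\subseteq U,\qquad \overline{W_{j+1}}\subseteq W_j,\qquad L:=\bigcap_jW_j=\bigcap_j\overline{W_j}\subseteq X.$$
By compactness,
$$\text{every neighbourhood of $L$ contains $W_j$ for all large $j$.}\tag{3}$$
Fix such sets for every possible move, and call the compact set $L$ the *core* of the move. Call a play *standard* if II answers each move with one of its sets $W_j$.

For a strategy $\sigma$ of I, let $C_n(\sigma)\subseteq X$ be the union of the cores of all moves that $\sigma$ makes in rounds $0,\dots,n$ of standard plays.

*Claim: $C_n(\sigma)$ is compact.* We use induction on $n$, for all $\sigma$ at once. Let $L$ and $W_j$ belong to the opening move of $\sigma$. Then $C_0(\sigma)=L$. Let $\sigma_j$ be the strategy that continues $\sigma$ after the reply $W_j$, with the rounds renumbered from $0$. Then
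$$C_{n+1}(\sigma)=L\cup\bigcup_jC_n(\sigma_j),\qquad C_n(\sigma_j)\subseteq W_j.$$
In any open cover of this set, finitely many members cover $L$. By (3), they also cover all but finitely many of the sets $C_n(\sigma_j)$. The remaining ones are compact by the induction hypothesis. This proves the claim.

Now fix $\sigma$. By $(\star)$, there are neighbourhoods $N_n$ of $C_n(\sigma)$ with $\bigcap_nN_n\subseteq X$. Player II produces a standard play as follows. In round $n$, the core of I's move lies in $C_n(\sigma)$, so by (3) he has a standard reply $V_n\subseteq N_n$. Then $\bigcap_nV_n\subseteq X$. This intersection is nonempty by compactness, because $\emptyset\neq\overline{V_{n+1}}\subseteq V_n$. So $\sigma$ is not winning. ∎

**Proof of the Theorem.** Lemmas 1–3 give (a)⇔(d) and (d)⇒(b). The implication (b)⇒(c) holds because singletons are compact. The implication (c)⇒(e) is (a)⇒(d) for the pair $(K(Z),K(X))$.

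For (e)⇒(d), by Lemma 1 it suffices to show that $(\star)$ passes from $(Z,X)$ to $(K(Z),K(X))$. Let $\mathcal C_n\subseteq K(X)$ be compact. The set $C_n=\bigcup\mathcal C_n\subseteq X$ is compact. Indeed, if $\mathcal G$ is an open cover of $C_n$ closed under finite unions, then the sets $\langle G\rangle$, $G\in\mathcal G$, form a directed open cover of $\mathcal C_n$, so one of them contains $\mathcal C_n$.

Take open sets $N_n\supseteq C_n$ with $\bigcap_nN_n\subseteq X$. Then $\langle N_n\rangle$ is a neighbourhood of $\mathcal C_n$, and $\bigcap_n\langle N_n\rangle\subseteq K(X)$. ∎

## 3. Applications

This section is not needed for the Theorem. It shows that the principal applications in [10] also have short proofs.

### Hereditarily Baire hyperspaces

A space is *hereditarily Baire* if all its closed subspaces are Baire. The following link with games is essentially known (Debs [5], Telgársky [16]), and the tree argument goes back to Hurewicz [9]. We include a proof for completeness.

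**Lemma 4.** *If I has no winning strategy in $P(Z,X)$, then $X$ is hereditarily Baire. The converse holds if $Z$ is metrizable.*

*Proof.* Suppose that $A$ is closed in $X$ and not Baire. Choose an open set $O$ meeting $A$, and open sets $G_n$ with $A\cap G_n$ dense in $A$, such that $A\cap O\cap\bigcap_nG_n=\emptyset$. Player I can always play $(x_n,U_n)$ with $x_n\in A$ and $\overline{U_n}\subseteq O\cap G_n\cap V_{n-1}$. By compactness, $\bigcap_nU_n$ contains a point of $\overline A$. This point is not in $A=\overline A\cap X$, so it is not in $X$, and I wins.

Conversely, let $Z$ be metric and let $\sigma$ be a winning strategy for I. Define moves $(x_s,U_s)$, for $s\in\omega^{<\omega}$, starting with the opening move of $\sigma$. Given $(x_s,U_s)$ and $j\in\omega$, choose an open set $V_{sj}\ni x_s$ of diameter less than $2^{-|s|-j}$ whose closure lies in $U_s$. Let $(x_{sj},U_{sj})$ be the next move of $\sigma$ after this reply. Along each branch, the sets $V_s$ and their closures have the same one-point intersection. This *branch point* lies outside $X$, because $\sigma$ wins.

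Put $D_s=\{x_t:t\supseteq s\}$ and $D=D_\emptyset$. Then $D_s=\{x_s\}\cup\bigcup_jD_{sj}$, and the sets $D_{sj}\subseteq V_{sj}$ converge to $x_s$. So a point of $\overline{D_s}\setminus D$ lies in some $\overline{D_{sj}}$. Iterating, we see that every point of $\overline D\setminus D$ is a branch point. Hence $D$ is closed in $X$.

If $x_s$ were isolated in $D$, then $D_{sj}=\{x_s\}$ for large $j$, and $x_s\in X$ would be a branch point. Thus $D$ is countable and has no isolated points, so it is not Baire. ∎

Since $K(Z)$ is metrizable when $Z$ is, the Theorem and Lemma 4 give the following.

**Corollary 5.** *If $Z\setminus X$ is Menger, then $X$ and $K(X)$ are hereditarily Baire. If $Z$ is metrizable and $K(X)$ is hereditarily Baire, then $Z\setminus X$ is Menger.*

This contains the theorem of Gartside, Medini and Zdomskyy [6], as well as [10, Corollaries 3.5 and 3.7].

### Measures

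Let $P_r(X)$ be the space of Radon probability measures on $X$ with the weak topology. We use three standard facts (see [2] and [3, Chapter 8]):

- $P_r(Z)$ is compact Hausdorff.
- For open $V\subseteq Z$, the function $\mu\mapsto\mu(V)$ is lower semicontinuous on $P_r(Z)$.
- $P_r(X)$ is canonically the subspace of those $\mu\in P_r(Z)$ for which $\sup\{\mu(K):K\in K(X)\}=1$.

**Corollary 6.** *If $Z\setminus X$ is Menger, then $P_r(X)$ is hereditarily Baire.*

By Corollary 5, the case of metrizable $Z$ is [10, Theorem 5.1]. The passage to countably many copies below is a device of Scheepers, as presented in [14].

*Proof.* Let $Z'=(\omega\times Z)\cup\{\infty\}$ be the one-point compactification of $\omega\times Z$, and let $X'=(\omega\times X)\cup\{\infty\}$. The space $Z'\setminus X'=\omega\times(Z\setminus X)$ is Menger: split a sequence of covers into infinitely many subsequences, and use one for each copy of $Z\setminus X$.

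For a Borel set $A\subseteq Z'$, put $A^k=\{z:(k,z)\in A\}$. Call $A$ *$\mu$-large* if $\infty\in A$ and $\mu(A^k)>1-2^{-k}$ for all $k$. If $V\ni\infty$ is open, then $V^k=Z$ for all but finitely many $k$. Therefore
$$V^*=\{\mu\in P_r(Z):V\text{ is $\mu$-large}\}$$
is open. If $\mu\in V^*\cap P_r(X)$, then inner regularity, applied in each copy, gives a $\mu$-large compact subset of $V\cap X'$.

Let $\sigma$ be a strategy for I in $P(P_r(Z),P_r(X))$. We define a strategy for I in $kP(Z',X')$, starting from $V_{-1}=Z'$. When $\sigma$ plays $(\mu_n,\mathcal U_n)$ with $\mu_n\in V_{n-1}^*$, she plays $(K_n,V_{n-1})$, where $K_n\subseteq V_{n-1}\cap X'$ is compact and $\mu_n$-large. After the reply $V_n$, she answers $\sigma$ with an open set $\mathcal V_n\ni\mu_n$ whose closure lies in $\mathcal U_n\cap V_n^*$. This ensures that $\mu_{n+1}\in V_n^*$.

By Lemmas 1 and 3, some such play has $\bigcap_nV_n\subseteq X'$. In that play, $\bigcap_n\mathcal V_n$ is nonempty by compactness. Each $\mu$ in it gives measure at least $1-2^{-k}$ to the Borel set $\bigcap_nV_n^k\subseteq X$, for every $k$. By inner regularity, $\mu\in P_r(X)$. So $\sigma$ is not winning, and Lemma 4 applies. ∎

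### Filters

A free filter $\mathcal F\subseteq2^\omega$ is a *strong $P$-filter* if for every sequence of compact sets $\mathcal C_n\subseteq\mathcal F$ there are integers $0=k_0<k_1<\cdots$ such that
$$\bigcup_n\bigl(A_n\cap[k_n,k_{n+1})\bigr)\in\mathcal F\quad\text{whenever }A_n\in\mathcal C_n\text{ for all }n.$$

**Corollary 7** ([10, Theorem 4.4]). *A free filter $\mathcal F$ is a strong $P$-filter if and only if $2^\omega\setminus\mathcal F$ is Menger, if and only if $K(\mathcal F)$ is hereditarily Baire.*

*Proof.* By Lemma 1 and Corollary 5, it suffices to show that being a strong $P$-filter is equivalent to $(\star)$ for $(2^\omega,\mathcal F)$.

Given $(\mathcal C_n)$ and $(k_n)$ as in the definition, let $N_n$ consist of the sets that agree on $[k_n,k_{n+1})$ with some member of $\mathcal C_n$. These clopen sets witness $(\star)$.

For the converse we take finite intersections, as is customary for Menger filters (compare [4]). Apply $(\star)$ to the compact sets
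$$\mathcal D_n=\{B\cup(A_0\cap\dots\cap A_n):B\subseteq\omega,\ A_i\in\mathcal C_i\}\subseteq\mathcal F$$
to obtain neighbourhoods $N_n$. Put $k_0=0$. By compactness, choose $k_{n+1}>k_n$ so that $N_n$ contains every set that agrees below $k_{n+1}$ with a member of $\mathcal D_n$.

Suppose $A_n\in\mathcal C_n$ for all $n$. The set $A=\bigcup_n(A_n\cap[k_n,k_{n+1}))$ agrees below $k_{n+1}$ with $A\cup(A_0\cap\dots\cap A_n)\in\mathcal D_n$. Hence $A\in\bigcap_nN_n\subseteq\mathcal F$. ∎

## References

1. L. F. Aurichi and A. Bella, *When is a space Menger at infinity?*, Appl. Gen. Topol. 16 (2015), 75–80.
2. T. Banakh, *The topology of spaces of probability measures, I*, arXiv:1112.6161.
3. V. I. Bogachev, *Measure Theory*, Vol. II, Springer, 2007.
4. D. Chodounský, D. Repovš and L. Zdomskyy, *Mathias forcing and combinatorial covering properties of filters*, J. Symb. Log. 80 (2015), 1398–1410.
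5. G. Debs, *Espaces héréditairement de Baire*, Fund. Math. 129 (1988), 199–206.
6. P. Gartside, A. Medini and L. Zdomskyy, *The Vietoris hyperspace $\mathcal K(X)$ is hereditarily Baire if and only if $X$ is co-Menger*, preprint, 2018, as cited in [10].
7. M. Henriksen and J. R. Isbell, *Some properties of compactifications*, Duke Math. J. 25 (1958), 83–105.
8. W. Hurewicz, *Über eine Verallgemeinerung des Borelschen Theorems*, Math. Z. 24 (1926), 401–421.
9. W. Hurewicz, *Relativ perfekte Teile von Punktmengen und Mengen (A)*, Fund. Math. 12 (1928), 78–109.
10. M. Krupski, *Games and hereditary Baireness in hyperspaces and spaces of probability measures*, arXiv:2004.02013 (2020).
11. M. Krupski, *Linear homeomorphisms of function spaces and the position of a space in its compactification*, arXiv:2208.05547 (2022).
12. R. M. Mezabarba, *Primeless proofs of the Menger and Rothberger games*, arXiv:2609.28780 (2026).
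13. E. Michael, *Topologies on spaces of subsets*, Trans. Amer. Math. Soc. 71 (1951), 152–182.
14. P. Szewczak and B. Tsaban, *Conceptual proofs of the Menger and Rothberger games*, arXiv:1904.02736 (2019).
15. R. Telgársky, *On games of Topsøe*, Math. Scand. 54 (1984), 170–176.
16. R. Telgársky, *Remarks on a game of Choquet*, Colloq. Math. 51 (1987), 365–372.
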